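# Supersymmetric D0-Branes in Curved Backgrounds to All Orders in α′

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher-derivative actions with sixteen local supersymmetries are constructed for the curved D0-brane system on $O(9,9+n)/O(9)\times O(9+n)$. They are exact in the fermions, manifestly covariant, and defined to all orders in $\alpha'$ for every gauge group, including $SU(N)$. The bosonic couplings of order $\alpha'^7$ and higher that survive at zero gauge coupling can be chosen at will. Supersymmetry can therefore constrain at most fourteen of the infinitely many Hohm–Zwiebach coefficients.

## 1. Introduction

It is not known how much freedom sixteen supersymmetries leave in the action of D0-branes in a curved background. Chamseddine [1] obtained one such action by reducing ten-dimensional supergravity coupled to super Yang–Mills theory to $0+1$ dimensions. Its scalars are a dilaton and coordinates on $O(9,9+n)/O(9)\times O(9+n)$, with $n=N^2-1$. That action has two derivatives, omits the quartic fermion terms, and does not display the coset structure. Comparison with the weak-field couplings of [2] led him to suggest adding higher derivatives.

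The two-derivative theory is now well understood. Covariant bosonic actions were given in [3], a one-dimensional $SO(9,9)$ invariant supergravity in [4], and the covariant ten-dimensional theory with all its fermion terms in [5]. Hohm and Zwiebach [6] classified the duality invariant bosonic actions in one dimension to all orders in $\alpha'$ and found infinitely many parameters. Their string theory values were computed through $\alpha'^3$ in [7]. The generalized Bergshoeff–de Roo identification produces the particular supersymmetric tower belonging to the heterotic string [8]. These results do not determine which of the actions of [6] can be made supersymmetric.

We show here that this is decided by the terms through order $\alpha'^6$. All higher terms are free, and the completion exists for every gauge group. The action of [1] is thus the first member of an infinite-dimensional family.

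The construction uses integrals over all sixteen odd directions. Movshev and Schwarz [9] sketched a proof that such deformations of super Yang–Mills theory extend to all orders, and we adapt their idea to local supersymmetry. Since there is no off-shell superspace at our disposal, we define the integral by picture changing, written as a Čech descent in the commuting ghosts [10]. The main new step is to determine which bosonic terms these integrals produce.

Section 2 describes the bosonic actions and proves the required statement about invariants. Section 3 constructs the fermionic completion. Section 4 contains comments.

## 2. Bosonic action of curved D0-branes

Put $m=9+n$ and $\eta=\mathrm{diag}(1_9,-1_m)$, with indices $A=(a,i)$, $a=1,\dots,9$, $i=1,\dots,m$. The coset fields form a frame $V_A{}^M\in O(9,m)$, on which $K=\mathrm{Spin}(9)\times O(m)$ acts locally. The remaining fields are an einbein $E$, a gauge field, and the shifted dilaton $e^\varphi=\sqrt{\det g}\,e^{-2\phi}$.

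A gauging is an antisymmetric tensor $f_{MNP}$ satisfying the Jacobi identity. We write $F_{ABC}=f(V_A,V_B,V_C)$. Let $\mathcal P_{ai}$ be the coset components of $E^{-1}(D_tV)V^{-1}$, and put $\Sigma=\mathcal P\mathcal P^T$ and $\varphi'=\dot\varphi/E$. The two-derivative Lagrangian is [3]

$$L_0=\tfrac12Ee^{\varphi}\Big(\mathrm{tr}\,\Sigma-\varphi'^2-\tfrac12F_{abi}F_{abi}+\tfrac16F_{abc}F_{abc}\Big).\tag{1}$$

To recover the model of [1] in the string frame, let $f$ be the $SU(N)$ structure constants on $n$ of the negative directions. The components of $V_a$ in these directions are the matrix coordinates $X_a$. The potential becomes $\frac14|[X_a,X_b]|^2+\frac16F_{abc}F_{abc}$, which is the sum of the quartic and sextic terms of [1].

At $f=0$ we call a Lagrangian *admissible* if it has the form

$$L=\tfrac12Ee^{\varphi}\Big(\mathrm{tr}\,\Sigma-\varphi'^2+\sum_{k\ge1}\alpha'^kL_k\Big),\tag{2}$$

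where $L_k$ is a $K$-invariant homogeneous polynomial of degree $2k+2$ in $\varphi'$ and $\mathcal P$. In the normal form of [6], $L_k$ is a linear combination of products of the traces $\mathrm{tr}\,\Sigma^j$ with $j\ge2$. For $k=1,\dots,6$ there are $1,1,2,2,4,4$ such products, fourteen in all.

Let $p$ and $P_{ai}$ be the momenta, and $P^2=P_{ai}P_{ai}$. The Legendre transform of (2) is $Ee^\varphi H$, with

$$H=\tfrac12e^{-2\varphi}(P^2-p^2)+\sum_{k\ge1}\alpha'^ke^{-(2k+2)\varphi}H_k(p,P).\tag{3}$$

Each $H_k$ is invariant and homogeneous of degree $2k+2$. The correspondence between $L$ and $H$ is invertible order by order.

Let $\gamma_a$ be the real symmetric $16\times16$ Dirac matrices. Write $P_i\in\mathbb R^9$ for the columns of $P$, and put $\hat P_i=P_{ai}\gamma_a$. Let $I\subset\mathbb R[P]$ be the ideal generated by the maximal minors of the $16m\times16$ matrix with blocks $\hat P_i$. Equivalently, if $\theta$ is an anticommuting spinor and $y_i=\hat P_i\theta$, then $I$ is generated by the integrals $\int d^{16}\theta\,U(y)$ with $U$ of degree sixteen.

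**Lemma 1.** *Every $K$-invariant homogeneous polynomial in $P$ of degree at least sixteen has the form $X+P^2X'$, with $X\in I$ and with $X,X'$ invariant.*

*Proof.* We use two standard facts.

First, under $GL(m)$ the $O(9)$-invariant polynomials decompose without multiplicity as $\bigoplus M_\kappa$. Here $\kappa$ runs over partitions with at most nine parts, and $M_\kappa$ has highest weight $2\kappa$. Each $M_\kappa$ contains exactly one $O(m)$ invariant, the zonal polynomial $Z_\kappa(PP^T)$ [11]. The $Z_\kappa$ are a basis of the $K$-invariants.

Second, the Pieri rule [12] reads

$$P^2Z_\mu=\sum_{\kappa=\mu+\text{one box}}c_{\mu\kappa}Z_\kappa,\qquad c_{\mu\kappa}>0.\tag{4}$$

Call $\kappa$ *good* if $M_\kappa\subset I$. The ideal $I$ is stable under $O(9)\times GL(m)$. Hence $\kappa$ is good as soon as one $O(9)$-invariant element of $I$ has a nonzero component in $M_\kappa$. By (4), any partition containing a good partition is good. We now find seven good partitions of 8.

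*The determinant.* Since $\det\hat P_1=(P_1\cdot P_1)^8$, the partition $(8)$ is good.

*The Pfaffian.* Let $\beta=P_1\wedge P_2+\dots+P_7\wedge P_8$, with skew eigenvalues $\beta_1,\dots,\beta_4$. The integral of $(y_1\cdot y_2+\dots+y_7\cdot y_8)^8$ is a nonzero multiple of $\mathrm{Pf}(\beta_{ab}\gamma_{ab})$, and therefore of

$$\prod(\beta_1\pm\beta_2\pm\beta_3\pm\beta_4)=(e_1^2-4e_2)^2-64e_4=s_4-5s_{31}+10s_{22}+3s_{211}-55s_{1111}.\tag{5}$$

The $e_j$ and $s_\mu$ are the elementary and Schur functions of the $\beta_j^2$. We claim that $s_\mu$ belongs to $M_{(\mu_1,\mu_1,\dots,\mu_4,\mu_4)}$.

Polynomials on $\Lambda^2\mathbb R^9$ decompose under $GL(9)$, without multiplicity, into highest weights $(n_1,n_1,\dots,n_4,n_4)$. Those with $n_j=2\mu_j$ contain one $O(9)$ invariant $q_\mu$ each, and the others contain none. Substituting $\beta(P)$ is injective, and by the Cauchy formula it puts $q_\mu$ in the stated module.

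The $q_\mu$ are orthogonal for the product $\langle g,h\rangle=g(\partial)h|_0$. By their weights, they contain only monomials $\beta^{2\nu}$ with $\nu\le\mu$ in dominance order. The $s_\mu$ are triangular in the same sense. They are also orthogonal, since Harish-Chandra's radial formula [13] makes $\langle g,h\rangle$ proportional to $\langle\Delta g,\Delta h\rangle$ computed in the four variables $\beta_j$, where $\Delta=\prod_j\beta_j\prod_{j<l}(\beta_j^2-\beta_l^2)$. The partitions of 4 are totally ordered, so $q_\mu\propto s_\mu$, which proves the claim.

No coefficient in (5) vanishes. Therefore

$$(4,4),\quad(3,3,1,1),\quad(2^4),\quad(2,2,1^4),\quad(1^8)$$

are good.

*A quartic insertion.* Consider

$$R=\int d^{16}\theta\,(y_1\cdot y_2)^6\sum_{a<b}(y_1\gamma_{ab}y_1)(y_3\gamma_{ab}y_3),$$

which has $GL(m)$ weight $(8,6,2)$. The first factor lies in the representation $[6,6]$. The second lies in $[4]\oplus[2,2]$, and its $[4]$ part vanishes because $\Lambda^4\mathbf{16}$ has no $\mathrm{Spin}(9)$ singlet. Constituents of $[6,6]\otimes[2,2]$ have first row at most 8. Hence $R\in M_{44}\oplus M_{431}$.

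Take $P_1,P_2$ to be the first two unit vectors. Wick's theorem gives

$$\int d^{16}\theta\,(\theta\gamma_{12}\theta)^6(\theta\gamma_{ab}\theta)^2\ \propto\ (\mathrm{tr}\,\gamma_{12}\gamma_{ab})^2-2\,\mathrm{tr}\big[(\gamma_{12}\gamma_{ab})^2\big].$$

The right side is $32$ times $7$, $-1$ or $+1$ when $\{a,b\}$ shares two, zero or one indices with $\{1,2\}$. Also $\gamma_c\gamma_{ab}\gamma_c=\mp\gamma_{ab}$ for fixed $c$, with the minus sign when $c\in\{a,b\}$. Up to a common factor, $R$ is therefore $7-21-14=-28$ when $P_3$ is the second unit vector, and $-7-9+0=-16$ when it is the third.

The vectors of weight $(8,6,2)$ in $M_{44}$ are the multiples of the coefficient of $s^2$ in $|P_1\wedge(P_2+sP_3)|^8$. At the same two points this coefficient is $28$ and $4$. Thus $R\notin M_{44}$, and $(4,3,1)$ is good.

*Degree sixteen.* Let $h$ be a linear functional on the invariants of degree sixteen that vanishes on the good $Z_\kappa$ and on all multiples of $P^2$. Put $h_\kappa=h(Z_\kappa)$. Equation (4) for $\mu=331,\ 43,\ 1^7,\ 21^5$ gives

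$$h_{332}=h_{53}=h_{21^6}=h_{31^5}=0.$$

The other eleven relations, used from left to right below, each express one more $h_\kappa$ as a nonzero multiple of $h_{22211}$. Positivity in (4) fixes the sign of the multiple.

| $\mu$ | $2221$ | $22111$ | $3211$ | $322$ | $421$ | $52$ | $31^4$ | $4111$ | $511$ | $61$ | $7$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\kappa$ | $3221$ | $32111$ | $4211$ | $422$ | $521$ | $62$ | $41^4$ | $5111$ | $611$ | $71$ | $8$ |
| sign | $-$ | $-$ | $+$ | $+$ | $-$ | $+$ | $+$ | $-$ | $+$ | $-$ | $+$ |

Since $h_8=0$, all 22 components of $h$ vanish. This proves the lemma in degree sixteen.

*Higher degrees.* If $\kappa_1>\kappa_2$, then (4) expresses $Z_\kappa$, modulo $P^2$, through partitions with a shorter first row. It is therefore enough to treat $\kappa_1=\kappa_2$. Every such partition of size at least 9, except $(3,3,3)$, contains one of the five partitions obtained from (5). Finally, (4) with $\mu=332$ expresses $Z_{333}$ through $Z_{432}$ and $Z_{3321}$, and both of these partitions are good. ∎

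## 3. The fermionic action

The fermions are $\mathrm{Spin}(9)$ spinors $\psi^i$ and $\rho$. We use the Hamiltonian BRST formalism [14], with real brackets and no factors of $\sqrt{-1}$. Supersymmetry has commuting ghosts $\lambda$ and antighosts $w$, and time reparametrization has the anticommuting pair $\xi,\bar\xi$:

$$\{\varphi,p\}=\{\xi,\bar\xi\}=1,\qquad\{\psi^i_\alpha,\psi^j_\beta\}=\delta^{ij}\delta_{\alpha\beta},\qquad\{\lambda_\alpha,w_\beta\}=-\{\rho_\alpha,\rho_\beta\}=\delta_{\alpha\beta}.$$

The momenta of the frame satisfy $\{J_{AB},V_C\}=\eta_{BC}V_A-\eta_{AC}V_B$ and act in the same way on each index of $J_{CD}$. We have $P_{ai}=J_{ai}$, so $\{P_{ai},P_{bj}\}=\delta_{ij}J_{ab}-\delta_{ab}J_{ij}$. Local $K$ invariance is imposed by

$$J_{ij}=\psi^i\psi^j,\qquad J_{ab}=-\tfrac14\psi^i\gamma_{ab}\psi^i+\tfrac14\rho\gamma_{ab}\rho-\tfrac12w\gamma_{ab}\lambda.\tag{6}$$

We write these constraints as $\mathcal J_r=0$.

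The Gauss generators have frame components $G_A=\frac12F_{ABC}J^{BC}$. Let $Q_g$ be the usual BRST charge of the gauge algebra, with antighosts $B_M$, and put $B_A=V_A{}^MB_M$. On the gauge invariant functions used below, $\{Q_g,\cdot\}=G_A\,\partial/\partial B_A$.

Let $\mathcal C$ be the algebra of polynomials in $e^{\pm\varphi},p,P,F,\psi,\rho,\lambda,w,\xi,\bar\xi,B_A$, with $J_{ab}$ and $J_{ij}$ eliminated by (6). We let $f$ range over all gaugings, so that covariance under $O(9,m)$ is manifest. Two gradings record the tree-level dilaton dependence and the number of derivatives:

| | $e^\varphi$ | $p,P$ | $\psi,\rho,\lambda,w$ | $F,B_A$ | $\xi$ | $\bar\xi$ |
|---|---|---|---|---|---|---|
| weight | $1$ | $1$ | $1/2$ | $0$ | $2$ | $-1$ |
| dimension | $-1$ | $0$ | $0$ | $1$ | $-2$ | $2$ |

The bracket lowers weight by one and preserves dimension.

By a *supersymmetric action* we mean a formal series

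$$Q=Q_g+\sum_{k\ge0}\alpha'^kQ^{(k)},\qquad\{Q,Q\}=0\ \text{ modulo }\mathcal J_r.\tag{7}$$

Each $Q^{(k)}\in\mathcal C$ is odd and $K$-invariant, with ghost number one, weight two and dimension $2k$. The leading term is fixed by (13) below.

The antighost-free part of $Q-Q_g$ is $\lambda\cdot S+\xi H$. Equation (7) implies that $S_\alpha$, $H$, the Gauss generators and the $\mathcal J_r$ are first class. Imposing them with Lagrange multipliers gives a phase-space action with sixteen local supersymmetries [14]. The gradings imply that the bosonic part of $H$ at $f=0$ has the form (3).

### The two-derivative charge

This is a Hamiltonian form of the known two-derivative theory [1,4,5]. We verify its closure directly, since we need an explicit polynomial charge.

Let $\Gamma_\mu=(1,\gamma_a)$, with $\mu=0,\dots,9$ summed with Euclidean signs. Define

$$\ell_\mu=\lambda\Gamma_\mu\lambda,\quad u^i_\mu=\lambda\Gamma_\mu\psi^i,\quad v_\mu=\lambda\Gamma_\mu\rho,\quad r^i_\mu=\rho\Gamma_\mu\psi^i,\quad\hat\ell=\ell_a\gamma_a,$$

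and also $u^i_{ab}=\lambda\gamma_{ab}\psi^i$ and $v_{abc}=\lambda\gamma_{abc}\rho$. The three terms we need are

$$\begin{aligned}Q_0&=P_{ai}u^i_a+pv_0+\tfrac12r^i_\mu u^i_\mu-\tfrac12(w\Gamma_\mu\lambda)v_\mu,\\ Q_1&=e^\varphi\big(\tfrac12F_{abi}u^i_{ab}+\tfrac16F_{abc}v_{abc}\big),\qquad Q_2=e^\varphi\ell_aB_a.\end{aligned}\tag{8}$$

Write $\approx$ for equality modulo $\ell_0$. The Fierz identity $\gamma^a_{(\alpha\beta}\gamma^a_{\gamma)\delta}=\delta_{(\alpha\beta}\delta_{\gamma)\delta}$ gives, for any spinor $x$,

$$\hat\ell\lambda=\ell_0\lambda,\qquad\hat\ell^2\approx0,\qquad\gamma_a\lambda\,(\lambda\gamma_ax)\approx\lambda(\lambda x)-\tfrac12\hat\ell x.\tag{9}$$

The derivatives of $Q_0$ are $\partial_{\psi^i}Q_0=\hat P_i\lambda+\frac12Y^i$, $\partial_\rho Q_0=p\lambda+\frac12\chi+\tau$ and $\partial_wQ_0=\sigma$, where

$$\begin{aligned}Y^i&=r^i_\mu\Gamma_\mu\lambda-\Gamma_\mu\rho\,u^i_\mu,&\chi&=\Gamma_\mu\psi^iu^i_\mu,\\ \tau&=-\tfrac12\Gamma_\mu\lambda(\lambda\Gamma_\mu w)\approx\tfrac14\hat\ell w-\lambda(\lambda w),\quad&\sigma&=-\tfrac12\Gamma_\mu\lambda\,v_\mu\approx\tfrac14\hat\ell\rho-\lambda v_0.\end{aligned}$$

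In these terms

$$\{Q_0,Q_0\}=(\partial_\psi Q_0)^2-(\partial_\rho Q_0)^2+2\,\partial_\lambda Q_0\cdot\sigma+u^i_au^i_bJ_{ab}-u^i_au^j_aJ_{ij}.$$

Anticommuting Dirac matrices and applying (9) gives

$$\begin{gathered}(\lambda\gamma_a\Gamma_\mu\rho)u^i_\mu\approx2v_0u^i_a+\tfrac12\rho\gamma_a\hat\ell\psi^i,\qquad v_\mu u^i_\mu\approx2v_0u^i_0-\tfrac12\rho\hat\ell\psi^i,\\ \hat\ell\chi\approx-2u^i_au^i_b\gamma_{ab}\lambda.\end{gathered}\tag{10}$$

We insert (6) and collect terms by type.

1. The terms quadratic in momenta are $\ell_0(P^2-p^2)$. The terms linear in $p$ vanish because $\lambda\cdot\chi=\rho\cdot\sigma=0$ and $\lambda\cdot\tau\approx0$. The $ww$ term is $-\tau\cdot\tau\approx0$.

2. The coefficient of $P_{ai}$ is $\lambda\gamma_aY^i+2\psi^i\gamma_a\sigma$. By (10), $\lambda\gamma_aY^i\approx-2v_0u^i_a+\frac12\rho\hat\ell\gamma_a\psi^i\approx-2\psi^i\gamma_a\sigma$, so it vanishes.

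3. The $w\psi\psi$ terms are $-\chi\cdot\tau-\frac12u^i_au^i_b\,w\gamma_{ab}\lambda$. They cancel by the last identity in (10).

4. The $w\rho\rho$ terms are proportional to $w\cdot D\sigma$, where $D=\sigma\cdot\partial_\lambda$. We have $Dv_0=0$, $D\ell_0=-2v_0\ell_0$ and $D\ell_a\approx-v_0\ell_a$. Hence $D\sigma\approx-\frac14v_0\hat\ell\rho-\sigma v_0\approx0$.

5. The $\rho\rho\psi\psi$ terms are $\frac14Y^i\cdot Y^i+\frac14u^i_au^i_b\,\rho\gamma_{ab}\rho+r^i_\nu\,\psi^i\Gamma_\nu\sigma$. Here
$$Y^i\cdot Y^i\approx-u^i_au^i_b\,\rho\gamma_{ab}\rho-2r^i_\nu(\lambda\Gamma_\nu\Gamma_\mu\rho)u^i_\mu+2\ell_ar^i_0r^i_a,$$
and $\psi^i\Gamma_\nu\sigma\approx v_0u^i_\nu-\frac14\rho\hat\ell\Gamma_\nu\psi^i$. By (10) the sum reduces to $\frac12\ell_ar^i_0r^i_a-\frac14r^i_a\,\rho(\gamma_a\hat\ell+\hat\ell\gamma_a)\psi^i=0$.

6. The $\psi^4$ terms are $\frac14(-3T_1+T_2+T_3+2T_4-T_5)$, where
$$\begin{gathered}T_1=(\psi^i\psi^j)u^i_au^j_a,\qquad T_2=(\psi^i\psi^j)u^i_0u^j_0,\qquad T_3=(\psi^i\gamma_{ab}\psi^j)u^i_au^j_b,\\T_4=(\psi^i\gamma_a\psi^j)u^i_au^j_0,\qquad T_5=(\psi^i\gamma_{ab}\psi^i)u^j_au^j_b.\end{gathered}$$
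The Fierz identity for $\lambda,\psi^i,\psi^j$ reads
$$\gamma_a\psi^iu^j_a-\gamma_a\psi^ju^i_a+\gamma_a\lambda(\psi^i\gamma_a\psi^j)-\psi^iu^j_0+\psi^ju^i_0-\lambda(\psi^i\psi^j)=0.$$
Contract it with $\gamma_b\psi^iu^j_b$. The six terms give, in order, $-T_5$, $T_3-T_1$, $T_4+T_2-T_1$, $0$, $T_4$ and $-T_1$. Their sum is the required combination. For the third term we used two consequences of (9):
$$(\lambda\gamma_a\gamma_b\psi^i)u^j_b\approx2u^i_0u^j_a-u^i_au^j_0+\tfrac12\psi^i\gamma_a\hat\ell\psi^j,\qquad\psi^i\hat\ell\psi^j\approx2(u^i_0u^j_0-u^i_au^j_a).$$

Thus $\{Q_0,Q_0\}\approx0$.

For the gauge couplings put $d_0=\{Q_0,\cdot\}$. Then $d_0V_a=-u^i_aV_i$, $d_0V_i=-u^i_aV_a$, $d_0\varphi=-v_0$ and $d_0\lambda=-\sigma$. In particular $d_0(e^\varphi\lambda)\approx-\frac14e^\varphi\hat\ell\rho$. It follows that

$$\begin{aligned}e^{-\varphi}d_0Q_1\approx{}&-\big(F_{bij}u^j_a+\tfrac12F_{abc}u^i_c\big)u^i_{ab}\\&+F_{abi}\big(\ell_aP_{bi}-\tfrac12u^i_cv_{abc}+\tfrac14\lambda\gamma_{ab}Y^i-\tfrac18\rho\hat\ell\gamma_{ab}\psi^i\big)\\&-F_{abc}\big(\tfrac1{24}\rho\hat\ell\gamma_{abc}\rho+\tfrac1{12}\lambda\gamma_{abc}\chi+\tfrac16\lambda\gamma_{abc}\tau\big).\end{aligned}$$

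The same use of (9) as before gives

$$\begin{aligned}F_{bij}u^j_au^i_{ab}&\approx\tfrac12\ell_bF_{bij}\psi^i\psi^j,&\lambda\gamma_{ab}Y^i&\approx2u^i_cv_{abc}+\tfrac12\rho\hat\ell\gamma_{ab}\psi^i,\\ \lambda\gamma_{abc}\chi&\approx6u^i_{[ab}u^i_{c]}-\tfrac32\ell_{[a}\psi^i\gamma_{bc]}\psi^i,\quad&\lambda\gamma_{abc}\tau&\approx\tfrac32\ell_{[a}\lambda\gamma_{bc]}w.\end{aligned}$$

Substituting these and comparing with (6), we find

$$d_0Q_1\approx e^\varphi\ell_a\big(F_{abi}P_{bi}-\tfrac12F_{aij}J_{ij}-\tfrac12F_{abc}J_{bc}\big)=-e^\varphi\ell_aG_a.\tag{11}$$

This cancels against $\{Q_g,Q_2\}$. Next, $d_0Q_2\approx0$ because $d_0(e^\varphi\ell_a)\approx0$ and $\ell_au^i_a\approx0$. The last nonzero bracket is

$$\{Q_1,Q_1\}=e^{2\varphi}\Big[\tfrac14F_{abE}F_{cd}{}^E\,\lambda\gamma_{abcd}\lambda+\ell_0\big(\tfrac12F_{abi}F_{abi}-\tfrac16F_{abc}F_{abc}\big)\Big],\tag{12}$$

and its first term vanishes by the Jacobi identity.

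Put $\tilde Q=Q_g+Q_0+Q_1+Q_2$ and $\varepsilon=e^{2\varphi}\ell_0$. We have shown that $\frac12\{\tilde Q,\tilde Q\}=\varepsilon\mathcal H$ for some $\mathcal H\in\mathcal C$. Moreover $\{\tilde Q,\varepsilon\}=0$ exactly, since $d_0\ell_0=2v_0\ell_0$. As $\varepsilon$ is not a zero divisor, the Jacobi identity of the bracket gives $\{\tilde Q,\mathcal H\}=\{\mathcal H,\varepsilon\}=0$. Therefore

$$Q_g+Q^{(0)}=\tilde Q+\xi\mathcal H-\bar\xi\varepsilon\tag{13}$$

solves (7). By item 1 and (12), its bosonic Hamiltonian is that of (1).

### Higher-derivative terms

Let $Q$ be any supersymmetric action. It commutes with the $\mathcal J_r$, so $d=\{Q,\cdot\}$ is a derivation of $\mathcal C$.

Before (6) is imposed, the $\mathcal J_r$ are independent variables over $\mathcal C$. We can thus write $\frac12\{Q,Q\}=\Omega^r\mathcal J_r+O(\mathcal J^2)$, with $K$-covariant coefficients $\Omega^r\in\mathcal C$. The Jacobi identity gives

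$$d\Omega^r=0,\qquad d^2=\Omega^r\{\mathcal J_r,\cdot\}.$$

Adjoin odd variables $\zeta^r$ of ghost number one. Let $d_K$ be the Chevalley–Eilenberg differential of the Lie algebra of $K$ with values in $\mathcal C$. The relations just stated show that

$$\hat d=d+d_K-\Omega^r\frac{\partial}{\partial\zeta^r}$$

squares to zero.

Now allow negative powers of the $\lambda_\alpha$. Let $\pi_j$ keep the monomials with non-negative powers of $\lambda_1,\dots,\lambda_j$ and negative powers of all of $\lambda_{j+1},\dots,\lambda_{16}$. For an even $U\in\mathcal C$ containing no ghosts or antighosts, define

$$\omega_0=\frac{\xi\,U\,\zeta^{\rm top}}{\lambda_1\cdots\lambda_{16}},\qquad\omega_j=\pi_j\hat d\,\omega_{j-1},\tag{14}$$

where $\zeta^{\rm top}$ is the product of all the $\zeta^r$. Let $\mathcal D_Q(U)$ be the average over $K$ of the coefficient of $\zeta^{\rm top}$ in $\omega_{16}$. It is an odd invariant element of $\mathcal C[[\alpha']]$ with ghost number one.

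**Lemma 2.** *Let $k\ge1$, and let $U$ have weight $-8$ and dimension $2k+2$. Then $d\,\mathcal D_Q(U)=0$, and there is a supersymmetric action of the form*

$$Q+\alpha'^k\mathcal D_Q(U)+O(\alpha'^{k+1}).$$

*Proof.* We show by induction that $\pi_j\hat d\omega_j=0$. No monomial kept by $\pi_0$ has larger ghost number than $\omega_0$, which settles $j=0$.

For each $\alpha$, the derivation $\hat d$ preserves the span of the monomials with a non-negative power of $\lambda_\alpha$. If $\pi_{j-1}\hat d\omega_{j-1}=0$, then $\hat d\omega_{j-1}$ equals $\omega_j$ plus monomials with a non-negative power of some $\lambda_\alpha$, $\alpha>j$. Applying $\pi_j\hat d$ and using $\hat d^2=0$ gives $\pi_j\hat d\omega_j=0$.

Thus $\hat d\omega_{16}=0$. Take the coefficient of $\zeta^{\rm top}$ in this equation. The $\Omega$ term cannot contribute. The $d_K$ term is a sum of infinitesimal $K$ rotations, which averages to zero. Hence $d\,\mathcal D_Q(U)=0$.

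The formula for $\mathcal D_Q(U)$ is polynomial in $Q$ and makes sense without (7), if $\Omega^r$ is defined as the coefficient of the term linear in $\mathcal J_r$. The equation

$$\partial_tQ(t)=\mathcal D_{Q(t)}(U),\qquad Q(0)=Q,\tag{15}$$

therefore has a unique solution as a formal series in $t$.

Suppose that $Q(t)$ satisfies (7) modulo $t^{j+1}$. The preceding argument then holds modulo $t^{j+1}$. Consequently $\partial_t\{Q(t),Q(t)\}=2d\,\mathcal D_{Q(t)}(U)$ vanishes to that order, and (7) holds modulo $t^{j+2}$. By induction it holds to all orders.

Finally set $t=\alpha'^k$. The operation $\mathcal D_Q$ raises weight by ten and, at leading order, lowers dimension by two, so the result has the required gradings. ∎

We next compute the bosonic term. The part of the two-derivative supersymmetry transformation that removes one fermion and contains no antighost is $\lambda_\alpha\partial_\alpha$. It acts by $\psi^i\mapsto W^i\lambda$ and $\rho\mapsto W^0\lambda$, where

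$$W^i=\hat P_i-\tfrac12e^\varphi F_{abi}\gamma_{ab},\qquad W^0=-p+\tfrac16e^\varphi F_{abc}\gamma_{abc}.\tag{16}$$

Take $U$ homogeneous of degree sixteen in $\psi,\rho$. Each application of $\hat d$ removes at most one of these fermions. To reach a bosonic term, all sixteen steps in (14) must remove one. Such steps never remove an antighost, so only $\lambda_\alpha\partial_\alpha$ contributes to $H$.

At step $j$, the projection $\pi_j$ discards the terms with $\alpha>j$, and those with $\alpha<j$ vanish because $\partial_\alpha^2=0$. The change in the bosonic Hamiltonian is therefore

$$\delta H=\pm\alpha'^k\,\big\langle\partial_{16}\cdots\partial_1U\big\rangle_K+O(\alpha'^{k+1}),\tag{17}$$

where the brackets denote the $K$ average.

When $U$ is a product of sixteen fermions, $\partial_{16}\cdots\partial_1U$ is a maximal minor of the matrix (16). Thus every invariant of weight zero and dimension $2k+2$ in the ideal of these minors is the leading bosonic term of an all-order deformation. This holds for every gauging.

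**Theorem.** *Let $Q$ be a supersymmetric action. Let $L$ be any admissible Lagrangian that agrees through order $\alpha'^6$ with the bosonic Lagrangian of $Q$ at $f=0$. Then there is a supersymmetric action, defined for all gaugings and equal to $Q$ through order $\alpha'^6$, whose bosonic Lagrangian at $f=0$ is exactly $L$.*

*In particular, every admissible Lagrangian with $L_1=\dots=L_6=0$ has such a completion.*

*Proof.* We work with the Hamiltonians (3). Suppose that they agree below order $\alpha'^k$, where $k\ge7$. Their difference at that order is $e^{-(2k+2)\varphi}$ times an invariant of degree $2k+2\ge16$. By Lemma 1 this invariant can be written as

$$X(P)+p\,X'+(P^2-p^2)X'',\qquad X\in I,$$

with all three polynomials invariant and homogeneous.

At $f=0$ we have $W^i=\hat P_i$. Lemma 2 and (17) therefore supply the term $X$.

Next apply the canonical transformation generated by a multiple of $\alpha'^ke^{-2k\varphi}X'$. On bosonic configurations, invariants of $P$ commute with each other, and so

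$$\big\{e^{-2k\varphi}X',\ \tfrac12e^{-2\varphi}(P^2-p^2)\big\}=e^{-(2k+2)\varphi}\big[2k\,pX'+(P^2-p^2)\,\partial_pX'\big].$$

This supplies the term $pX'$, at the cost of changing $X''$. The remaining term is supplied by the canonical transformation generated by a multiple of $\alpha'^k\xi\bar\xi e^{-2k\varphi}X''$, which rescales the constraint $H$.

All three operations are defined for every $f$. They preserve (7) and the gradings, and they leave lower orders unchanged. Performing them for $k=7,8,\dots$ changes each $Q^{(k)}$ only finitely many times, and gives the required action. For the last statement, start from (13). ∎

## 4. Comments

In the normal form of [6], the existence of a completion depends only on the first fourteen coefficients. Sixteen supersymmetries give no relation involving the remaining ones. Each choice of those coefficients, added to (1), gives a D0-brane action for every $N$. The full group $O(9,9+n)$ is a symmetry at $f=0$. For $SU(N)$ the action is covariant under this group and invariant under the subgroup that fixes $f$.

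Hohm and Zwiebach observed that some duality invariant actions have string-frame de Sitter solutions [6]. Supersymmetry, imposed order by order, does not exclude them. For example, the theorem applies to

$$L=\tfrac12Ee^\varphi\Big(-\varphi'^2+\mathrm{tr}\big[\Sigma-8\alpha'^7\Sigma^8+7\alpha'^8\Sigma^9\big]\Big).$$

The expression in parentheses and all its first derivatives vanish at $\varphi'=0$, $\Sigma=\alpha'^{-1}1_9$. Isotropic expansion with Hubble rate $\alpha'^{-1/2}$ therefore solves all the bosonic equations. The fermionic completion is a formal series, however, and we have not proved that it converges at this curvature.

We have not determined which values of the first fourteen coefficients are allowed, other than zero. The ideal $I$ has no nonzero elements below degree sixteen, so (17) cannot reach them. Lemma 2 does apply at lower orders, beginning with $U=e^{-8\varphi}$ at order $\alpha'^3$. Evaluating those integrals would be the natural way to reduce the list further.

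Finally, the results are classical and concern the theory in $0+1$ dimensions. Requiring a ten-dimensional origin is a separate condition, which may restrict the coefficients much more strongly.
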